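\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Global dynamics of multicolour box-ball systems]{Global dynamics of multicolour box-ball systems\\and the discrete KdV equation\\via Pitman's transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Croydon, Kato, Sasada and Tsujimoto determined the two-sided infinite configurations from which the box-ball system can be run reversibly for all time. We solve the same problem for any number of colours, any box capacity and arbitrary real initial data. We also solve it for the rational equations of which these systems are the ultradiscrete limits, among them Hirota's discrete KdV equation. We further characterise the data for which the equations of motion have a solution in one direction of time, with no boundary condition on the carriers, and the data for which that solution is unique. With two or more colours, the criterion compares soliton sizes with an infinite sequence of covering costs, and no finite part of the sequence suffices. For the discrete KdV equation there is no critical class: a global solution exists precisely when the path encoding is asymptotic to a monotone function that grows faster than logarithmically.
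\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} is a cellular automaton in which a carrier sweeps along a row of boxes, collecting balls and leaving them in empty boxes further on. It is an ultradiscrete limit of Hirota's discrete KdV equation \cite{Hirota,TTMS}. It is also the first member of a family of soliton systems in which balls have several colours and boxes hold several balls \cite{Tak,TTM}; see \cite{IKT} for a review. With finitely many balls, these systems can be run forwards and backwards indefinitely. The study of invariant measures \cite{CKST,FNRW} requires two-sided infinite configurations, and for these the dynamics can break down, because solitons may arrive from infinity, or escape to it, in finite time.

For the original BBS, the problem was settled by Croydon, Kato, Sasada and Tsujimoto. Let $D$ be the walk that steps up at an empty box and down at a ball. One time step acts on $D$ by Pitman's transformation \cite{Pitman}. According to \cite[Theorem 1.1(b)]{CKST}, the dynamics are defined and reversible for all time exactly when each end of $D$ is sub-critical or critical. At a sub-critical end, $D$ is asymptotic to a divergent increasing function. At a critical end, $D$ is bounded, and its limiting oscillation equals the largest drop of the whole path.

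For the related systems, we know only of sufficient conditions. Kondo \cite{Kondo} described the multicolour BBS by Pitman transformations, and observed that imposing the one-colour criterion on each colour is not enough. He obtained global reversible dynamics when the walks of the different colours are asymptotic to increasing functions with bounded ratios. Croydon, Sasada and Tsujimoto \cite{CST} proved existence and uniqueness for the real-valued ultradiscrete KdV equation and for the discrete KdV equation when the path encoding is asymptotically linear with positive slopes. They explicitly left aside the determination of the full set of admissible data. In this article we give necessary and sufficient conditions for all of these systems.

Fix a number of colours $\kappa\in\N$, a box capacity $L\in\R$ and a parameter $\theta\in\{0,1\}$. Throughout,
\[a\vee b:=\begin{cases}\max\{a,b\},&\text{if }\theta=0,\\ \log(e^a+e^b),&\text{if }\theta=1,\end{cases}\qquad a\wedge b:=-\left((-a)\vee(-b)\right),\]
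and $\bigvee$, $\bigwedge$ are the corresponding operations on countable families. The equations of motion, for real variables $\eta^s_n$ and $W^s_n$, are
\begin{equation}\label{eom}
\begin{aligned}
\eta^{s+\kappa}_n&=\left(L-\eta^s_n-\dots-\eta^{s+\kappa-1}_n\right)\wedge W^s_{n-1},\\
W^s_n&=W^s_{n-1}+\eta^s_n-\eta^{s+\kappa}_n.
\end{aligned}
\end{equation}
We call the equations with a given $s$ and all $n\in\Z$ \emph{step} $s$, and $W^s$ its \emph{carrier}. A \emph{configuration} is an element $\eta=(\eta^1,\dots,\eta^\kappa)$ of $(\R^\Z)^\kappa$, where $\eta^i_n$ is the amount of colour $i$ in box $n$. Step $1$ moves colour $1$, whose new arrangement is $\eta^{\kappa+1}$, step $2$ moves colour $2$, and so on cyclically. If $\theta=0$, $L=1$ and each box is empty or holds one ball, this is the $\kappa$-colour BBS. If $\kappa=1$, it is the ultradiscrete KdV equation for $\theta=0$, and the discrete KdV equation in logarithmic variables for $\theta=1$.

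Whenever a step can be performed, forwards or backwards, it has a pointwise smallest carrier (see Section \ref{minsec}). Using these carriers in steps $1,\dots,\kappa$ defines $T\eta:=(\eta^{\kappa+1},\dots,\eta^{2\kappa})$, and using them in steps $0,-1,\dots,1-\kappa$ defines $T^{-1}\eta:=(\eta^{1-\kappa},\dots,\eta^0)$. Following \cite{CKST}, we write $\cC^{rev}$ for the set of $\eta$ such that $T^{-1}T\eta$ and $TT^{-1}\eta$ are defined and equal to $\eta$, and put
\[\cC^{inv}:=\left\{\eta\::\:T^t\eta\text{ is defined and lies in }\cC^{rev}\text{ for all }t\in\Z\right\}.\]

To describe $\cC^{inv}$, we spread the colours over the finer lattice $\Gamma:=\kappa^{-1}\Z$ by setting $\zeta(n-i/\kappa):=\eta^i_n$ for $1\le i\le\kappa$. The \emph{path encoding} $S:\Gamma\to\R$ is given by
\begin{equation}\label{enc}
S(x)-S(x-1)=L-\sum_{y\in\Gamma\cap[x-1,x]}\zeta(y).
\end{equation}
This determines $S$ up to one constant on each coset of $\Z$ in $\Gamma$, and these constants play no role. The coset $\Z-i/\kappa$ belongs to colour $i$. In the $\kappa$-colour BBS, $S(n-i/\kappa)$ stays within a bounded distance of the walk $D^i_n$ that steps up at an empty box and down at a ball of colour $i$.

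A \emph{profile} is a function $F:\Gamma\to\R$ with $F(x+1)\ge F(x)$ for all $x$. A \emph{segment} is a real interval $[a,b]$ with $a\in\Gamma$ and $b-a\in\Z_+$, and its \emph{cost} is $F(b)-F(a)$. For $x\in\Gamma$, let $R^F_N(x)$ be the infimum of the total cost of at most $N$ segments that cover the real interval between $0$ and $x$. Informally, this is the cost of travelling from $0$ to $x$ with fewer than $N$ changes of colour. Define
\[\cS^\pm_F:=\left\{S\::\:1+\theta\log|x|+|S(x)-F(x)|=o\left(R^F_N(x)\right)\text{ as }x\to\pm\infty,\text{ for every }N\in\N\right\},\]
and let $\cS^\pm_{sub}:=\bigcup_F\cS^\pm_F$ be the sets of paths that are \emph{sub-critical} at $\pm\infty$. Only one explicit profile has to be tested, which at $+\infty$ is the running maximum of $S$ along each coset (Lemma \ref{Rlem}(d)).

For the critical case, given an interval $I\subseteq\Z$, set
\begin{equation}\label{Kdef}
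K(I):=\sup_{n_0\le\dots\le n_\kappa\text{ in }I}\ \sum_{i=1}^\kappa\left(S\left(n_{i-1}-\tfrac i\kappa\right)-S\left(n_i-\tfrac i\kappa\right)\right).
\end{equation}
Write $K:=K(\Z)$, $K^+:=\lim_{n\to\infty}K([n,\infty))$ and $K^-:=\lim_{n\to-\infty}K((-\infty,n])$. These measure the largest soliton in the configuration and in its two tails. If $\theta=0$, let
\[\cS^\pm_{crit}:=\left\{S\::\:K^\pm=K<\infty\right\}\setminus\cS^\pm_{sub},\]
and if $\theta=1$, let $\cS^\pm_{crit}:=\emptyset$. Our main result is the following.

\begin{thm}\label{main}
For every $\kappa$, $L$ and $\theta$, a configuration $\eta$ lies in $\cC^{inv}$ if and only if
\[S\in\left(\cS^-_{sub}\cup\cS^-_{crit}\right)\cap\left(\cS^+_{sub}\cup\cS^+_{crit}\right).\]
On $\cC^{inv}$, the map $T$ preserves the type of each end and, if $\theta=0$, the values $K$, $K^-$ and $K^+$.
\end{thm}

The next theorem separates the two directions of time. It assumes neither reversibility nor that the carriers are the smallest ones.

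\begin{thm}\label{ivp}
(a) The following are equivalent for a configuration $\eta$:
\begin{enumerate}
\item[(i)] $T^t\eta$ is defined for all $t\ge1$;
\item[(ii)] the steps $s\ge1$ of \eqref{eom} have a solution with initial data $\eta$;
\item[(iii)] either $S\in\cS^-_{sub}$, or $\theta=0$ and $K^-<\infty$.
\end{enumerate}
The solution in (ii), including its carriers, is unique if and only if $S\in\cS^-_{sub}$.\\
(b) The same holds for $T^{-t}$ and the steps $s\le0$, with $\cS^+_{sub}$ and $K^+$ in place of $\cS^-_{sub}$ and $K^-$.\\
In particular, \eqref{eom} has exactly one solution on $\Z^2$ if and only if both ends of $S$ are sub-critical.
\end{thm}

For the $\kappa$-colour BBS, the criterion can be read off from the configuration, viewed as a word in the letters $0$ (an empty box) and $1,\dots,\kappa$. Subwords need not be contiguous. For a finite interval $J$, let $z(J)$ be its number of empty boxes, and put
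\begin{align*}
k(I)&:=\sup_{J\subseteq I}\left(\text{length of the longest non-decreasing subword of balls in }J\ -\ z(J)\right),\\
r_N(J)&:=z(J)\ -\ \text{length of the longest subword of balls in $J$ with at most $N$ runs}.
\end{align*}
Here the supremum is over finite intervals, including the empty one, and a run is a maximal block of one colour. For a finite configuration, $k$ is the formula of Lewis, Lyu, Pylyavskyy and Sen \cite{LLPS} for the longest soliton. Define $k$ and $k^\pm$ from $k(\cdot)$ in the same way as $K$ and $K^\pm$, and write $I^+_n=[1,n]$, $I^-_n=[1-n,0]$.

\begin{cor}\label{bbs}
A configuration of the $\kappa$-colour BBS is sub-critical at $\pm\infty$ if and only if
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{r_N(I^\pm_n)}{1+k(I^\pm_n)}=+\infty
\end{equation}
for every $N\in\N$. It lies in $\cC^{inv}$ if and only if, for each choice of sign, either this condition holds or $k^\pm=k<\infty$.
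\end{cor}

When $\kappa=1$, we have $r_N([1,n])=D_n-D_0$ for every $N$, and $k$ is the largest drop of $D$, so Corollary \ref{bbs} reduces to \cite[Theorem 1.1(b)]{CKST}. With more colours, infinitely many values of $N$ are needed.

\begin{prop}\label{hier}
For each $\kappa\ge2$ and $N\in\N$, there is a configuration $\eta$ of the $\kappa$-colour BBS that satisfies \eqref{ratio} at both ends for this $N$, and so for all smaller $N$, but for which $T^{-t}\eta$ is undefined for some $t\ge1$.
\end{prop}

\begin{rem}
No relation between the growth rates of the walks $D^i$ is required. For example, take $\kappa=2$, with empty boxes on the left and the words $(10)^j0$, $j\ge1$, in succession on the right. This configuration lies in $\cC^{inv}$, although $D^1_n\sim\sqrt n$ and $D^2_n\sim n/2$.
\end{rem}

For $\kappa=\theta=1$, the substitution $\omega^t=e^{\eta^{t+1}}$, $U^t=e^{W^{t+1}}$, $\delta=e^{-L}$ turns \eqref{eom} into the discrete KdV equation in the form studied in \cite{CST}:
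\begin{equation}\label{dkdv}
\frac1{\omega^{t+1}_n}=\delta\omega^t_n+\frac1{U^t_{n-1}},\qquad U^t_n=\frac{U^t_{n-1}\omega^t_n}{\omega^{t+1}_n}.
\end{equation}

\begin{cor}\label{kdv}
Let $\delta>0$ and $\omega\in(0,\infty)^\Z$, and define $S$ by $S(0)=0$ and $S(n)-S(n-1)=-\log(\delta\omega_n\omega_{n+1})$. Then \eqref{dkdv} has a positive solution on $\Z^2$ with $\omega^0=\omega$ if and only if there is a non-decreasing $F:\Z\to\R$ such that
\[\frac{S(n)}{F(n)}\to1\quad\text{and}\quad\frac{|F(n)|}{\log|n|}\to\infty\qquad\text{as }n\to\pm\infty.\]
The solution is then unique.
\end{cor}

Our last theorem concerns random configurations. Part (a) extends the matching of boundary conditions in \cite[Theorem 1.2]{CKST} and the description of the critical dynamics in \cite[Theorem 1.4]{CKST}. It does not assume invariance under spatial shifts.

\begin{thm}\label{random}
(a) Suppose that $\eta\in\cC^{rev}$ almost surely, and that $T\eta$ has the same law as $\eta$. Then, almost surely, the two ends of $S$ are both sub-critical or both critical. In the critical case, there is a colour $i$ such that step $i$ exchanges colour $i$ with the vacant space in every box.\\
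(b) Suppose that $(\eta^1_n,\dots,\eta^\kappa_n)_{n\in\Z}$ is stationary, ergodic and integrable. Let $\rho_i$ be the mean of $\eta^i_0$, and $\rho_0:=L-\rho_1-\dots-\rho_\kappa$. If $\rho_0>\max_{i\ge1}\rho_i$, or if $\theta=0$ and $K<\infty$ almost surely, then $\eta\in\cC^{inv}$ almost surely. In all other cases, almost surely neither the steps $s\ge1$ nor the steps $s\le0$ have a solution.
\end{thm}

The main difficulty is the necessity of the conditions. The idea of following one large soliton through successive steps appears, for one colour, in \cite[Section 2.7]{CKST}. We develop it into an inequality (Lemma \ref{track}) that holds for every solution of \eqref{eom}: going back in time, a soliton crosses a segment within a bounded number of steps unless the cost of the segment is large compared with its size. Each colour gives such a bound separately, and chaining $N$ of them produces $R^F_N$. When $\theta=1$, a second inequality (Lemma \ref{entropy}) shows that a nearly flat stretch of length $\ell$ behaves like a soliton of size $\log\ell$. This accounts for the logarithm in the definition of $\cS^\pm_F$.

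Section \ref{pathsec} contains the proofs of Theorems \ref{main} and \ref{ivp}. Section \ref{exsec} specialises them to the multicolour BBS and the discrete KdV equation, Section \ref{randsec} treats random configurations, and Section \ref{oq} lists some open questions. We write $\N=\{1,2,\dots\}$ and $\Z_+=\{0,1,\dots\}$.

\section{Path encodings and global dynamics}\label{pathsec}

\subsection{Action of the carrier}

The \emph{state} before step $s$ is $(\eta^s,\dots,\eta^{s+\kappa-1})$. Put $\zeta_s(n-i/\kappa):=\eta^i_n$ for $s\le i<s+\kappa$, and obtain $S_s$ from $\zeta_s$ by \eqref{enc}. Thus $S_1=S$, and $S_s$ is a translate of the path encoding of the state before step $s$. Let $\Gamma_s:=\Z-s/\kappa$. For a solution of step $s$, define three functions on $\Gamma_s$ by
\[w_s(n-s/\kappa):=W^s_n-\eta^s_n,\qquad M_s:=S_s+w_s,\qquad m_s(x):=M_s(x)-M_s(x-1).\]
The next lemma is a version of the Pitman-type descriptions in \cite{CKST,CST,Kondo}.

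\begin{lem}\label{pathlem}
With a suitable choice of the additive constants, which we always make, a solution of step $s$ satisfies
\begin{equation}\label{action}
S_{s+1}(x)=S_s(x)+\sum_{y\in\Gamma_s\cap[x,x+1]}w_s(y),\qquad x\in\Gamma,
\end{equation}
and, for $x\in\Gamma_s$,
\begin{gather}
M_s(x)=M_s(x-1)\vee S_s(x),\label{fwd}\\
M_s(x)=M_s(x+1)\wedge S_{s+1}(x),\label{bwd}\\
m_s(x)\wedge w_s(x)=0.\label{compl}
\end{gather}
Given the state before step $s$, the solutions of that step correspond bijectively to the real solutions $M_s$ of \eqref{fwd}, and $W^s$ increases with $M_s$. Given the state after it, they correspond bijectively to the real solutions of \eqref{bwd}, and $W^s$ decreases with $M_s$.
\end{lem}

\begin{proof}
Let $h_n=L-\eta^s_n-\dots-\eta^{s+\kappa-1}_n$ and $x=n-s/\kappa$, so that $S_s(x)-S_s(x-1)=h_n-\eta^s_{n-1}$. The second equation in \eqref{eom} says that $\eta^{s+\kappa}_n=W^s_{n-1}-w_s(x)$. Given this, the first says that $w_s(x)=(W^s_{n-1}-h_n)\vee0$. Both $\eta^{s+\kappa}_n$ and $\eta^s_{n-1}$ are placed at $x-1$. Hence step $s$ is equivalent to the identities, for $x\in\Gamma_s$,
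\begin{equation}\label{equiv}
\begin{aligned}
\zeta_{s+1}(x-1)&=\zeta_s(x-1)+w_s(x-1)-w_s(x),\\
w_s(x)&=\left(w_s(x-1)+S_s(x-1)-S_s(x)\right)\vee0.
\end{aligned}
\end{equation}
The second identity is equivalent to \eqref{fwd}, and to \eqref{compl}. Since $\zeta_{s+1}=\zeta_s$ off $\Gamma_s$, the first shows that the two sides of \eqref{action} have the same increments along each coset. On $\Gamma_s$, \eqref{action} reads
\begin{equation}\label{oncoset}
S_{s+1}(x)=M_s(x)+w_s(x+1),
\end{equation}
so \eqref{bwd} is \eqref{compl} at $x+1$.

Conversely, given a solution of \eqref{fwd} or \eqref{bwd}, define $w_s$ by $w_s=M_s-S_s$ or by \eqref{oncoset}, respectively, and define the unknown state by the first line of \eqref{equiv}. The second line then holds, by the same equivalences. The monotonicity claims follow from $W^s_n=\eta^s_n+w_s(x)$ and $W^s_{n-1}=\eta^{s+\kappa}_n+w_s(x)$.
\end{proof}

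By \eqref{compl}, $w_s$ and $m_s$ are non-negative, and $\min\{w_s,m_s\}\le\theta\log2$. In particular, $M_s$ is non-decreasing, and we denote its limits by $M_s(\pm\infty)$. If steps $s,\dots,s+\kappa$ are solved, then \eqref{oncoset} and \eqref{action} give
\begin{equation}\label{Pdef}
P_s(x):=M_{s+\kappa}(x)-M_s(x)=\sum_{j=0}^\kappa w_{s+j}\left(x+1-\tfrac j\kappa\right)\ge0,\qquad x\in\Gamma_s.
\end{equation}
One can think of $P_s(x)$ as the size of the soliton at $x$.

\subsection{Profiles and covering costs}

We work at $+\infty$, and write $R_N=R^F_N$ when the profile is clear. A function is \emph{negligible} for $F$ if it is $o(R_N(x))$ as $x\to\infty$, for every $N$. For a path $S$, let $\bar S$ be the profile given by $\bar S(x)=\max\{S(y):0\le y\le x,\ x-y\in\Z\}$ for $x\ge0$, and $\bar S(x)=S(x-\lfloor x\rfloor)$ for $x<0$.

\begin{lem}\label{Rlem}
(a) For $x\ge0$, $R_N(x)$ is non-decreasing in $x$ and non-increasing in $N$. For every segment $[a,b]$ with $a\ge0$, we have $R_{N+1}(b)\le R_N(a)+F(b)-F(a)$.\\
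(b) If $F(x)\to\infty$ as $x\to\infty$, then $R_N(x)\to\infty$ for every $N$. Otherwise, $R_1$ is bounded on $\Gamma\cap[0,\infty)$.\\
(c) The set $\cS^+_{sub}$ is invariant under translations of $\Gamma$, and its elements tend to $\infty$ at $+\infty$.\\
(d) A path $S$ lies in $\cS^+_{sub}$ if and only if it lies in $\cS^+_{\bar S}$.
\end{lem}

\begin{proof}
Part (a) follows from the definition.

(b) If $F$ does not tend to $\infty$, then it is bounded above on some coset, so $R_1$ is bounded. Suppose that $F\to\infty$, and that arbitrarily long intervals $[0,x]$ have covers by $N$ segments of bounded total cost. Let $[a,b]$ be a segment of the cover containing $x$. Then $F(a)\to\infty$, and hence $a\to\infty$. This is impossible if $N=1$. If $N>1$, the other segments cover $[0,a]$, and we conclude by induction.

(c) Moving the base point of the covers to the left only requires one segment to be extended within a fixed bounded interval. So a change of base point alters $R_N$ by a bounded amount, which gives the invariance. If $S\in\cS^+_F$, then $F(x)\ge R_1(x)-O(1)$, $S-F=o(R_1)$ and $R_1\to\infty$. Hence $S\to\infty$.

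(d) Let $S\in\cS^+_F$. As each $R_N$ increases to $\infty$, the running maximum of a negligible function is negligible. Since $|\bar S(x)-F(x)|\le\max_{0\le y\le x}|S(y)-F(y)|$ for $x\ge0$, the function $e(x):=\max_{-1<y\le x}|\bar S(y)-F(y)|$ is negligible for $F$. Take a cover of $[0,x]$ by at most $N$ segments. Without increasing its $\bar S$-cost, we may assume that each segment meets $[0,x]$ and lies in $(-1,\infty)$. If $b\ge x$ is the largest endpoint, then the $F$-cost is at least $R^F_N(b)$. For large $x$, the $\bar S$-cost is therefore at least $R^F_N(b)-2Ne(b)\ge R^F_N(x)/2$. So everything negligible for $F$ is negligible for $\bar S$, and this includes $1+\theta\log x+|S-\bar S|$.
\end{proof}

\subsection{Minimal carriers and the inverse dynamics}\label{minsec}

Iterating \eqref{fwd} and \eqref{bwd} gives
\[M_s(x)=M_s(-\infty)\vee\bigvee_{y\in\Gamma_s,\,y\le x}S_s(y)=M_s(\infty)\wedge\bigwedge_{y\in\Gamma_s,\,y\ge x}S_{s+1}(y).\]
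Call a solution of step $s$ \emph{left-minimal} if $M_s(x)=\bigvee_{y\le x}S_s(y)$, and \emph{right-minimal} if $M_s(x)=\bigwedge_{y\ge x}S_{s+1}(y)$, for all $x\in\Gamma_s$. Call it \emph{minimal} if it is both. By Lemma \ref{pathlem}, a step can be performed forwards exactly when the first expression is finite, and the left-minimal solution then has the smallest carrier. Right-minimal solutions play the same role backwards. In the $\kappa$-colour BBS, $S(n-1/\kappa)=\max\{D^1_{n-1},D^1_n\}$ up to a constant, so the left-minimal carrier is the usual one, $W^1_n=\sup_{j\le n}D^1_j-D^1_n$.

Adding $\eta^s_n-\eta^{s+\kappa}_n$ to both sides of the first equation in \eqref{eom} gives
\[\eta^s_n=\left(L-\eta^{s+1}_n-\dots-\eta^{s+\kappa}_n\right)\wedge W^s_n.\]
Hence \eqref{eom} is invariant under the \emph{reflection} $(\eta^s_n,W^s_n)\mapsto(\eta^{\kappa+1-s}_{1-n},W^{1-s}_{-n})$. Up to constants, this replaces $S(x)$ by $-S(-x-1/\kappa)$ and $M_s(x)$ by $-M_{1-s}(-x-1/\kappa)$. It preserves $K$. It exchanges $T$ with $T^{-1}$, left-minimal with right-minimal, $K^+$ with $K^-$ and, by Lemma \ref{Rlem}(c), $\cS^+_{sub}$ with $\cS^-_{sub}$. Every statement below therefore has a \emph{mirror image}.

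\begin{lem}\label{minlem}
(a) If $M_s(-\infty)=-\infty$, the solution of step $s$ is left-minimal. If $M_s(\infty)=\infty$, it is right-minimal.\\
(b) If $\theta=0$, it is left-minimal if and only if $\liminf_{x\to-\infty}w_s(x)=0$, and right-minimal if and only if $\liminf_{x\to\infty}w_s(x)=0$.\\
(c) A configuration lies in $\cC^{inv}$ if and only if it extends to a solution of \eqref{eom} on $\Z^2$ in which every step is minimal.
\end{lem}

\begin{proof}
Part (a) is immediate. By reflection, we only need the first half of (b). For $y\le x$ in $\Gamma_s$, \eqref{fwd} gives
\begin{equation}\label{restart}
M_s(x)\le w_s(y)+\max\left\{S_s(z):z\in\Gamma_s\cap[y,x]\right\},
\end{equation}
so the condition is sufficient. If instead $w_s\ge c>0$ on $(-\infty,x]$, then $M_s$ is constant there by \eqref{compl}, and $\sup_{y\le x}S_s(y)\le M_s(x)-c$.

In (c), the condition is clearly sufficient. Conversely, suppose that $T^{-1}T\eta=\eta$. The forward steps from $\eta$ and the backward steps from $T\eta$ then involve the same $\eta^1,\dots,\eta^{2\kappa}$. For $1\le s\le\kappa$, the forward and backward carriers of step $s$ are each the smallest in a family that contains the other. They therefore coincide, and the step is minimal. For $\eta\in\cC^{inv}$, apply this to every $T^t\eta$.
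\end{proof}

\subsection{Invariant set of initial conditions}

We deduce the two main theorems from three propositions, which are proved in the subsections that follow. Write $K_s(I)$, $K_s$ and $K^\pm_s$ for the quantities defined through \eqref{Kdef} for the state before step $s$.

\begin{prop}\label{subprop}
(a) If $S_s\in\cS^+_F$, then every solution of step $s$ has $M_s(\infty)=\infty$ and $S_{s+1}\in\cS^+_F$.\\
(b) If $S_{s+1}\in\cS^+_F$, then step $s$ has a right-minimal solution, and for it $S_s\in\cS^+_F$ and $M_s(\infty)=\infty$.
\end{prop}

\begin{prop}\label{necprop}
For any solution of the steps $s\le0$, one of the following holds:
\begin{enumerate}
\item[(i)] $S\in\cS^+_{sub}$, and $M_s(\infty)=\infty$ for all $-\kappa<s\le0$;
\item[(ii)] $S\notin\cS^+_{sub}$, $\theta=0$, $K^+<\infty$, and $M_s(\infty)<\infty$ for some $-\kappa<s\le0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{critprop}
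Let $\theta=0$.\\
(a) If step $s$ is minimal, then $K_{s+1}=K_s$ and $K^\pm_{s+1}=K^\pm_s$.\\
(b) If $K_s<\infty$, then step $s$ has a left-minimal solution. If also $K^+_s=K_s$, this solution is minimal.\\
(c) If $\eta\in\cC^{inv}$ and $S\notin\cS^-_{sub}$, then $K^-=K$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{ivp}]
By reflection, it suffices to prove (b). Clearly (i) implies (ii), and Proposition \ref{necprop} shows that (ii) implies (iii). If $S\in\cS^+_{sub}$, then (i) follows by iterating Proposition \ref{subprop}(b).

Now let $\theta=0$. Observe that $K^+_s<\infty$ if and only if $S_s(a)-S_s(b)$ is bounded above over the segments $[a,b]\subseteq[0,\infty)$. If $K^+_{s+1}<\infty$, then step $s$ therefore has a right-minimal solution, and
\[w_s(x+1)=\sup_{b\in x+\Z_+}\left(S_{s+1}(x)-S_{s+1}(b)\right)\]
is bounded for $x\ge0$. By \eqref{action}, $K^+_s<\infty$. Iterating completes the proof that (iii) implies (i).

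If $S\in\cS^+_{sub}$, then Proposition \ref{necprop} and Lemma \ref{minlem}(a) show that steps $0,\dots,1-\kappa$ of any solution are right-minimal, and so are determined by $\eta$. By Proposition \ref{subprop}(b), $T^{-1}\eta$ is again sub-critical at $+\infty$, and uniqueness follows by induction.

Suppose finally that (iii) holds and $S\notin\cS^+_{sub}$. Take the right-minimal solution. By Proposition \ref{necprop}, $\theta=0$ and $M_s(\infty)<\infty$ for some $s\le0$. The function $\min\{M_s,M_s(\infty)-1\}$ is a different solution of \eqref{bwd}, within distance $1$ of $M_s$. Using it in step $s$ changes $S_s$ by a bounded function. So $K^+_s$ remains finite, and the new solution can be continued for ever.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta\in\cC^{inv}$ and $S\notin\cS^-_{sub}$. Theorem \ref{ivp}(a) gives $\theta=0$ and $K^-<\infty$, so $S\in\cS^-_{crit}$ by Proposition \ref{critprop}(c). The other end follows by reflection.

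Conversely, suppose that each end of the state before step $s$ is sub-critical or critical. Step $s$ has a left-minimal solution, by the mirror image of Proposition \ref{subprop}(b) or by Proposition \ref{critprop}(b), according to the type of the left end. It is right-minimal, by Proposition \ref{subprop}(a) or Proposition \ref{critprop}(b), according to the type of the right end. By Proposition \ref{subprop} and its mirror image, an end is sub-critical after a minimal step if and only if it was so before. If $\theta=0$, a minimal step also preserves $K$ and $K^\pm$. Thus both ends keep their types, and we can iterate. By reflection, the same applies backwards in time, and Lemma \ref{minlem}(c) completes the proof.
\end{proof}

\subsection{Sub-critical boundary conditions}

\begin{proof}[Proof of Proposition \ref{subprop}]
Let $S\in\cS^+_F$, $\eps\in(0,1]$ and $N\in\N$. Choose $x_0\ge1$ such that $|S(x)-F(x)|+2\theta\log x\le\frac\eps2R_{N+1}(x)$ for $x\ge x_0$. For a segment $[a,b]$ with $a\ge x_0$, Lemma \ref{Rlem}(a) gives
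\begin{equation}\label{drop}
S(a)-S(b)+2\theta\log b\le F(a)-F(b)+\frac\eps2\left(2R_N(a)+F(b)-F(a)\right)\le\eps R_N(a).
\end{equation}
By \eqref{action} and the monotonicity of $R_N$, the difference $S_{s+1}-S_s$ is negligible as soon as $x\mapsto w_s(x+1)$ is negligible on $\Gamma_s$. We check the latter in both cases.

(a) We have $M_s\ge S_s\to\infty$. Apply \eqref{drop} to $S_s$, and fix $x_1\in\Gamma_s$ with $x_1\ge x_0$. For $x\ge x_1$, \eqref{fwd} gives $M_s(x+1)=M_s(x_1)\vee\bigvee_{x_1<a\le x+1}S_s(a)$. Subtracting $S_s(x+1)$, we obtain
\[w_s(x+1)\le w_s(x_1)+\eps R_N(x)+\theta\log(x+2).\]
This suffices, since $1+\theta\log x$ is negligible and $\eps$ and $N$ are arbitrary.

(b) Apply \eqref{drop} to $S_{s+1}$. For $x\in\Gamma_s$ with $x\ge x_0$,
\[\bigvee_{b\in x+\Z_+}\left(S_{s+1}(x)-S_{s+1}(b)\right)\le\eps R_N(x)+\theta\log\sum_{b\in x+\Z_+}b^{-2}\le\eps R_N(x)+\log2.\]
So the right-minimal solution exists, and by \eqref{oncoset} the left-hand side is its $w_s(x+1)$. Thus $S_s\in\cS^+_F$, and $M_s(\infty)=\infty$ by (a).
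\end{proof}

\subsection{Propagation of solitons}

The two lemmas of this subsection make no assumption on the carriers.

\begin{lem}\label{track}
For each $p\in\N$, there is a constant $C=C(\kappa,p)$ with the following property. Let $[a,b]$ be a segment and $x\in\Gamma_s\cap[a,b]$, and let $\sigma\in(s-\kappa,s]$ be the integer with $a\in\Gamma_\sigma$. Suppose that steps $\sigma-p\kappa,\dots,s+\kappa$ are solved, and put
\[\lambda:=\max\left\{P_r(y)\::\:\sigma-p\kappa\le r\le s,\ y\in\Gamma_r\cap(a-1,a]\right\}.\]
Then
\[P_s(x)\le\lambda+\frac{M_\sigma(b)-M_\sigma(a)}p+C\theta\log(2+b-a).\]
\end{lem}

\begin{proof}
Let $\ell=b-a+p+2$ and $\gamma=\theta\log(2\ell)$. By \eqref{compl},
\begin{equation}\label{threshold}
w_r(y)>\gamma\quad\Longrightarrow\quad m_r(y)\le\theta/\ell.
\end{equation}
(For $\theta=1$, use $m=-\log(1-e^{-w})\le2e^{-w}$, which is valid when $e^{-w}\le\frac12$.) The two expressions for $P_r$ in \eqref{Pdef} give
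\begin{equation}\label{moves}
P_{r-1}\left(y+\tfrac1\kappa\right)\ge P_r(y)-w_{r+\kappa}(y),\qquad P_r(y-1)\ge P_r(y)-m_{r+\kappa}(y).
\end{equation}

Define a walk on the pairs $(r,y)$ with $y\in\Gamma_r$, started from $(s,x)$. If $w_{r+\kappa}(y)\le\gamma$, it makes a \emph{time move} to $(r-1,y+1/\kappa)$. Otherwise, it makes a \emph{space move} to $(r,y-1)$. It stops as soon as $y\le a$ or $r=\sigma-p\kappa$. There are fewer than $(p+1)\kappa$ time moves, and hence at most $\ell$ space moves. By \eqref{threshold} and \eqref{moves}, every visited pair satisfies
\[P_r(y)\ge v:=P_s(x)-(p+1)\kappa\gamma-\theta.\]
If the walk stops with $y\le a$, then $y\in(a-1,a]$, so $v\le\lambda$ and we are done. We are also done if $v\le(\kappa+1)\gamma$. Assume that neither case occurs.

For $0\le j\le p$, let $y_j$ be the position at which the walk first reaches $r_j:=\sigma-j\kappa$. Then $y_j\in\Gamma_\sigma$ and $y_p>a$. Moreover, $y_0<x+1\le b+1$, so $y_0\le b$. We claim that, for $j<p$,
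\begin{equation}\label{level}
M_{r_j}(y_{j+1})\le M_{r_j}(y_j)+\theta.
\end{equation}
If a space move occurs between $(r_j,y_j)$ and $(r_{j+1},y_{j+1})$, then $y_{j+1}\le y_j$, and the claim follows by monotonicity. Otherwise, $y_{j+1}=y_j+1$, and the $\kappa$ consecutive time moves show that $w_{r_j+\kappa-i}(y_j+i/\kappa)\le\gamma$ for $0\le i<\kappa$. These are all the terms of the sum \eqref{Pdef} for $P_{r_j}(y_j)$ except $w_{r_j}(y_j+1)$. That term is therefore at least $v-\kappa\gamma>\gamma$, and \eqref{threshold} gives \eqref{level}.

Consequently,
\[M_{r_{j+1}}(y_{j+1})=M_{r_j}(y_{j+1})-P_{r_{j+1}}(y_{j+1})\le M_{r_j}(y_j)+\theta-v.\]
Summing over $j$ yields
\[M_\sigma(a)-p\lambda\le M_{r_p}(a)\le M_{r_p}(y_p)\le M_\sigma(b)-p(v-\theta).\]
Hence $v\le\lambda+\theta+(M_\sigma(b)-M_\sigma(a))/p$, as required.
\end{proof}

The second lemma controls the logarithmic error term.

\begin{lem}\label{entropy}
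Let $\theta=1$ and $q\in\N$, and let $a<b$ be points of $\Gamma_\sigma$. Suppose that steps $\sigma-q\kappa,\dots,\sigma$ are solved, and put $\lambda:=\max_{1\le j\le q}P_{\sigma-j\kappa}(a)$. Then
\[\log(b-a)\le2\lambda+\frac{2(M_\sigma(b)-M_\sigma(a))}q+2\log q.\]
\end{lem}

\begin{proof}
Let $u=\lambda+(M_\sigma(b)-M_\sigma(a))/q$, which is positive. For $0\le j\le q$, the values of $M_{\sigma-j\kappa}$ on $[a,b]$ lie between $M_\sigma(a)-q\lambda$ and $M_\sigma(b)$, that is, in one interval of length $qu$. So the sum of $m_{\sigma-j\kappa}(x+1)$ over $1\le j\le q$ and $x\in\{a,\dots,b-1\}$ is at most $q^2u$. There is therefore an $x$ with $m_{\sigma-j\kappa}(x+1)\le q^2u/(b-a)$ for all $1\le j\le q$. By \eqref{compl}, $e^{-w}=1-e^{-m}\le m$, and so
\[qu\ge M_\sigma(x)-M_{\sigma-q\kappa}(x)=\sum_{j=1}^qP_{\sigma-j\kappa}(x)\ge\sum_{j=1}^qw_{\sigma-j\kappa}(x+1)\ge q\log\frac{b-a}{q^2u}.\]
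Since $\log u\le u$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{necprop}]
Let $F$ be the profile equal to $M_s$ on $\Gamma_s$, for $-\kappa<s\le0$. For $t\ge\kappa$ and $x\in\Gamma\cap[0,\infty)$, put
\[H_t(x):=1+\theta\log(1+x)+\max\left\{P_s(y)\::\:-t\le s\le-\kappa,\ y\in\Gamma_s\cap(-1,x]\right\}.\]
This is non-decreasing in $t$ and in $x$.

\emph{One segment.} We first show that, for every $t$ and $\eps>0$, there are $t'$ and $C$ such that
\begin{equation}\label{oneseg}
H_t(b)\le\eps\left(F(b)-F(a)\right)+CH_{t'}(a)
\end{equation}
for all segments $[a,b]$ with $a\ge0$. Take $p\ge2/\eps$ and $t_1=t+(p+1)\kappa$. Let $\sigma_0\in(-\kappa,0]$ satisfy $a\in\Gamma_{\sigma_0}$. For $\sigma=\sigma_0-j\kappa\ge-t_1$ with $j\ge0$, we have $M_\sigma=F-\sum_{i=1}^jP_{\sigma_0-i\kappa}$. Hence
\[M_\sigma(b)-M_\sigma(a)\le F(b)-F(a)+t_1H_{t_1}(a).\]
Applying Lemma \ref{track} to each $P_s(y)$ in the definition of $H_t(b)$ that has $y>a$, we find
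\[H_t(b)\le\frac\eps2\left(F(b)-F(a)\right)+C_1H_{t_1}(a)+C_1\theta\log(2+b-a),\]
where $C_1$ depends only on $\kappa$, $t$ and $p$. If $\theta=0$ or $b=a$, this gives \eqref{oneseg}. Otherwise, bound the last term by Lemma \ref{entropy}, with $\sigma=\sigma_0$ and a fixed $q\ge4C_1/\eps$. The quantity $\lambda$ there is at most $H_{(q+1)\kappa}(a)$, so \eqref{oneseg} follows.

\emph{Several segments.} Next we show, by induction on $N$, that for every $t$ and $\eps>0$ there is a $C'$ such that
\begin{equation}\label{manyseg}
H_t(x)\le\eps R_N(x)+C',\qquad x\ge0.
\end{equation}
Let $t'$ and $C$ be as in \eqref{oneseg}. Take a cover of $[0,x]$ by at most $N$ segments with total cost $c$, and let $[a,b]$ be one of them that contains $x$. Suppose that $a\le0$, which is always so when $N=1$. Replacing $a$ by the point of its coset in $[0,1)$, we get $H_t(x)\le\eps c+CH_{t'}(1)$. If $a>0$, then the other segments cover $[0,a]$, so $R_{N-1}(a)\le c-(F(b)-F(a))$. The inductive hypothesis, with $t'$ and $\eps/C$, and \eqref{oneseg} then give
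\[H_t(x)\le\eps\left(F(b)-F(a)\right)+\eps R_{N-1}(a)+C''\le\eps c+C'',\]
where $C''$ does not depend on $x$ or on the cover. This proves \eqref{manyseg}.

\emph{Comparison of $S$ and $F$.} Let $-\kappa<s\le0$ and $x\in\Gamma_s$ with $x\ge1$. By \eqref{oncoset} and \eqref{action},
\[S(x)-F(x)=\sum_{r=s}^0w_r(y_r),\qquad\text{where }y_r:=x+1-\frac{r-s}\kappa.\]
Each $w_r(y_r)$ is a term of the sum \eqref{Pdef} for $P_{-\kappa}(y_0)$, and $y_0\le y_r\le x+1$. By \eqref{manyseg} and Lemma \ref{Rlem}(a),
\[w_r(y_r)\le H_\kappa(y_r)\le\eps R_{N+1}(y_r)+C'\le\eps R_N(x)+\eps m_r(y_r)+C'.\]
Recall that $\min\{w_r,m_r\}\le\log2$. We conclude that, for every $N$ and $\eps>0$, there is a $C$ such that
\begin{equation}\label{tame}
\theta\log(1+x)+|S(x)-F(x)|\le\eps R_N(x)+C,\qquad x\ge0.
\end{equation}

If $F\to\infty$, then \eqref{tame} and Lemma \ref{Rlem}(b) give $S\in\cS^+_F$, and (i) holds. Otherwise, $R_1$ is bounded, so \eqref{tame} forces $\theta=0$ and shows that $S-F$ is bounded on $[0,\infty)$. Then $K^+<\infty$, because $F$ is a profile. Also $S\notin\cS^+_{sub}$, because $S$ does not tend to $\infty$. Thus (ii) holds.
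\end{proof}

\subsection{Critical boundary conditions}

In this subsection $\theta=0$, and we abbreviate $Z^i_n:=S(n-i/\kappa)$. The first lemma relates $P_s$ to $K_s$ through the standard last-passage formula for queues in series (see, for example, \cite{OCY}).

\begin{lem}\label{load}
If steps $s,\dots,s+\kappa$ are left-minimal, then
\[\sup_xP_s(x)=K_s,\qquad\limsup_{x\to-\infty}P_s(x)=K^-_s,\qquad\limsup_{x\to\infty}P_s(x)\ge K^+_s.\]
\end{lem}

\begin{proof}
We may take $s=1$. Let $A^i_n=\sum_{r=1}^iw_r(n-r/\kappa)$. By \eqref{action}, $S_i(n-i/\kappa)=Z^i_n+A^{i-1}_n$ for $1\le i\le\kappa$, so left-minimality gives
\[A^i_n=\sup_{j\le n}\left(A^{i-1}_j+Z^i_j-Z^i_n\right).\]
Hence $A^\kappa_n$ is the supremum of the sums in \eqref{Kdef} over $n_0\le\dots\le n_\kappa=n$. Put $x_n=n-1-1/\kappa$. By \eqref{Pdef}, $S_{\kappa+1}(x_n)=M_1(x_n)+A^\kappa_n$. Since step $\kappa+1$ is left-minimal,
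\[P_1(x_n)=\sup_{j\le n}\left(A^\kappa_j+M_1(x_j)-M_1(x_n)\right).\]
Thus $A^\kappa_n\le P_1(x_n)\le\sup_{j\le n}A^\kappa_j$, which gives all three claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{critprop}]
In (a) and (b), we may take $s=1$. Write $\mu_n$ and $v_n$ for the values of $M_1$ and $w_1$ at $n-1/\kappa$. By \eqref{action} and \eqref{oncoset}, the paths that replace $Z^1,\dots,Z^\kappa$ after the step are
\[Z^2+v,\ \dots,\ Z^\kappa+v,\ Z',\qquad\text{where }Z'_n:=\mu_{n-1}+v_n.\]
For $n_1\le\dots\le n_\kappa$, set $G=v_{n_1}+\sum_{i=2}^\kappa(Z^i_{n_{i-1}}-Z^i_{n_i})$, and let $G(I)$ be the supremum of $G$ over such points in $I$. The sum \eqref{Kdef} for the old state along $n_0\le\dots\le n_\kappa$, and that for the new state along $n_1\le\dots\le n_{\kappa+1}$, are respectively
\begin{equation}\label{core}
G-\left(\mu_{n_1}-Z^1_{n_0}\right)\qquad\text{and}\qquad G-\left(Z'_{n_{\kappa+1}}-\mu_{n_\kappa-1}\right).
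\end{equation}
Both brackets are non-negative. Left-minimality says that the first has infimum zero over $n_0$, and so gives $K_1=G(\Z)$. Right-minimality says that the second has infimum zero over $n_{\kappa+1}$, and so gives $K_2=G(\Z)$ and $K_2([n,\infty))=G([n,\infty))$.

(a) It follows that $K_1=K_2$. By \eqref{restart} and \eqref{core},
\[K_1([n,\infty))\le G([n,\infty))\le K_1([n,\infty))+v_n.\]
Since $\liminf_{n\to\infty}v_n=0$, we obtain $K^+_1=K^+_2$. Reflection gives $K^-_1=K^-_2$.

(b) We have $Z^1_j-Z^1_n\le K_1$ for $j\le n$, so the left-minimal solution exists. If it is not right-minimal, then for some $c>0$ and all large $n$ we have $v_n\ge c$, and so $\mu_n$ is eventually constant. For large $n_0$, the first bracket in \eqref{core} then equals $v_{n_0}\ge c$. Hence $K^+_1\le G(\Z)-c=K_1-c$, and so $K^+_1\ne K_1$.

(c) Take the solution in which all steps are minimal. By the mirror image of Proposition \ref{necprop}, $M_\sigma(-\infty)>-\infty$ for some $\sigma$. By (a) and Lemma \ref{load}, every $P_r$ has supremum $K$ and upper limit $K^-$ at $-\infty$. Fix $b\in\Gamma_\sigma$, apply Lemma \ref{track} with $s=\sigma$ and $x=b$, and let $a\to-\infty$. This gives
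\[P_\sigma(b)\le K^-+\frac{M_\sigma(b)-M_\sigma(-\infty)}p.\]
Letting $p\to\infty$ and taking the supremum over $b$, we find $K\le K^-$. The reverse inequality holds by definition.
\end{proof}

\section{The multicolour BBS and the discrete KdV equation}\label{exsec}

\begin{proof}[Proof of Corollary \ref{bbs}]
Comparing increments shows that $S(n-i/\kappa)=D^i_n+\eta^1_n+\dots+\eta^i_n$, up to a constant. The sum in \eqref{Kdef} vanishes if $n_0=n_\kappa$, and otherwise equals
\[\sum_{i=1}^\kappa\#\left\{\text{balls of colour $i$ in }[n_{i-1},n_i]\right\}-z\left((n_0,n_\kappa)\right)-1.\]
The maximum of the first term over $n_1,\dots,n_{\kappa-1}$ is the length of the longest non-decreasing subword of balls in $[n_0,n_\kappa]$. Discarding empty endpoints shows that the expression is at most $k(I)-1$. Conversely, if $k(I)\ge2$, the supremum defining $k(I)$ can be restricted to intervals that have two distinct endpoints, both occupied. Hence
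\begin{equation}\label{Kk}
K(I)=\max\{k(I)-1,0\}.
\end{equation}

By reflection, it is enough to prove the first claim at $+\infty$. Let $k_n=k([1,n])$ and $d_n=\max_{0\le x\le n}(\bar S(x)-S(x))$, so that $d_n$ is the largest drop of $S$ over a segment in $[0,n]$. The increments of $S$ along cosets are bounded, so \eqref{Kdef} and \eqref{Kk} give $d_n\le k_n+C$ and $k_n\le\kappa d_n+C$. Next,
\[r_N([1,n])=\min\sum_{j=1}^N\left(D^{i_j}_{n_j}-D^{i_j}_{n_{j-1}}\right),\]
where the minimum is over $0=n_0\le\dots\le n_N=n$ and colours $i_1,\dots,i_N$. Replacing $D^i$ by $\bar S(\cdot-i/\kappa)$ changes each term by $O(1+k_n)$. A cover by $N$ segments can be trimmed to such a partition, and a partition can be extended to a cover, in each case adding $O(N)$ at most to the $\bar S$-cost. Therefore
\[\left|R^{\bar S}_N(n)-r_N([1,n])\right|\le C_N(1+k_n).\]
By Lemma \ref{Rlem}(d) and the monotonicity of $R_N$, sub-criticality is equivalent to $1+d_n=o(R^{\bar S}_N(n))$ for all $N$. By the estimates above, this is equivalent to \eqref{ratio} for all $N$.

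By \eqref{Kk}, the conditions $K^\pm=K<\infty$ and $k^\pm=k<\infty$ can differ only if $k^\pm=0$. In that case the corresponding tail is empty, and so is sub-critical. The second claim now follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hier}]
Leave the boxes $n\le0$ empty, and fill the others with the limit of words $u_j$ defined as follows. Let $u_0$ be the empty word. Given $u_j$, of length $\ell_j$, put $a_j=\ell_j+1$ and $b_j=(j+1)a_j$. Let $B_j$ consist of $N+1$ blocks, alternately $(10)^{b_j}$ and $(20)^{b_j}$, and set $u_{j+1}=u_jB_j1^{a_j}$.

Under concatenation, $k$ is subadditive and $r_N$ is superadditive. A subword of $B_j$ with at most $N$ runs misses a whole block, so $r_N(B_j)\ge b_j$. Every initial piece of any $B_j$ has $k\le1$ and $r_N\ge-1$. For $n$ between the end of $B_j$ and the end of $B_{j+1}$, it follows that
\[k([1,n])\le2a_j+1,\qquad r_N([1,n])\ge b_j-2a_j=(j-1)a_j.\]
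So \eqref{ratio} holds for $N$. On the other hand, all the balls of $B_j$ form a subword with $N+1$ runs. At $n=\ell_{j+1}$ we therefore have $r_{N+1}([1,n])\le\ell_j<a_j\le k([1,n])$, and the right end is not sub-critical. Since $a_j\to\infty$, we also have $K^+=\infty$. Theorem \ref{ivp}(b) gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kdv}]
For $\kappa=1$ we have $\Gamma=\Z$, and the path in the statement is that of \eqref{enc}. Moreover, $R^F_N(n)=|F(n)-F(0)|$ for every $N$. So the stated limits at $\pm\infty$ say exactly that $S\in\cS^\pm_F$. Profiles for the two ends tend to $-\infty$ and $+\infty$ respectively, and so can be joined into one. Now apply Theorem \ref{ivp} with $\theta=1$.
\end{proof}

\section{Random initial configurations}\label{randsec}

For invariant measures we use a quantity that is monotone under $T$, as in \cite[Section 3.1]{CKST}.

\begin{proof}[Proof of Theorem \ref{random}(a)]
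The assumptions imply that $T^{-1}\eta$ also has the law of $\eta$, and that $\eta\in\cC^{inv}$ almost surely. Take the solution in which all steps are minimal. For $1\le i\le\kappa$ and $n\in\Z$, let $x=n-i/\kappa$ and
\[g(\eta):=M_i(\infty)-M_i(x)\in[0,\infty],\qquad\text{so that}\qquad g(T\eta)=M_{i+\kappa}(\infty)-M_{i+\kappa}(x-1).\]
We claim that $g(T\eta)\ge g(\eta)+m_i(x)$. If $M_i(\infty)=\infty$, both sides are infinite, since $M_{i+\kappa}\ge M_i$. Otherwise, the right end is critical, by Proposition \ref{subprop}(a) and Theorem \ref{main}. Proposition \ref{critprop}(a) and Lemma \ref{load} then give $P_i\le K$ and $M_{i+\kappa}(\infty)=M_i(\infty)+K$. Hence $g(T\eta)\ge M_i(\infty)-M_i(x-1)$, which is the claim.

Since $g(T\eta)$ and $g(\eta)$ have the same law, they are almost surely equal. So, almost surely, $M_i(\infty)<\infty$ implies $m_i\equiv0$. If the right end is critical, then Proposition \ref{necprop}, applied to $T\eta$, provides such a colour $i$. Then $M_i$ is constant, so the left end is not sub-critical, by the mirror image of Proposition \ref{subprop}(b). Also, the proof of Lemma \ref{pathlem} shows that
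\[m_i(n-i/\kappa)=\left(L-\eta^i_n-\dots-\eta^{i+\kappa-1}_n\right)-\eta^{i+\kappa}_n,\]
so $m_i\equiv0$ means that step $i$ exchanges colour $i$ with the vacant space. By reflection, a critical left end likewise forces a critical right end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}(b)]
The increments of $S$ along $\Gamma_i$ are stationary and ergodic, with mean $\rho_0-\rho_i$. If all these means are positive, let $F(x)=(\rho_0-\rho_i)x$ on $\Gamma_i$. Then $R^F_N(x)\ge\min_i(\rho_0-\rho_i)|x|$, while $S(x)-F(x)=o(|x|)$ by the ergodic theorem. So both ends are sub-critical.

Suppose that one of the means is not positive. Kesten \cite{Kesten} proved that the partial sums $\Sigma_n$ of a stationary sequence satisfy $\liminf\Sigma_n/n>0$ almost surely on the event $\{\Sigma_n\to\infty\}$. By the ergodic theorem, Lemma \ref{Rlem}(c) and reflection, almost surely neither end is sub-critical. The sequence $K([n,\infty))$, $n\in\Z$, is monotone and its terms are identically distributed, so it is almost surely constant. Hence $K^+=K$, and similarly $K^-=K$. By ergodicity, $\{K<\infty\}$ has probability $0$ or $1$. Theorems \ref{main} and \ref{ivp} complete the proof.
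\end{proof}

\section{Open questions}\label{oq}

\begin{enumerate}
\item The Toda-type systems of \cite{CST} are not of the form \eqref{eom}. What are the corresponding criteria for them, and for their multicolour versions?
\item We have assumed that all boxes have the same capacity. How does the critical class change when the capacity depends on the box?
\item When condition (iii) of Theorem \ref{ivp} fails, $T$ can be applied only finitely many times. Is there a simple formula for that number when $\kappa\ge2$?
\item Kondo \cite{Kondo} also allows the colours to be moved in an arbitrary order. Which critical configurations remain reversible under all such sequences of moves?
\end{enumerate}

\end{document}
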